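\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Discrete spectral problems of Schr\"odinger type\\
and a two-parameter quantization of their `inverse' class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Schr\"odinger operator $E^2+qE$ and its analogues of any order
are considered with non-commuting coefficients. It is shown that all the
equations of the local `inverse' class, and the B\"acklund transformation
generating them, preserve a two-parameter family of commutation relations
which deforms both Poisson brackets of the class. Commuting local quantum
Hamiltonians are constructed and are shown to obey an exact Lenard recursion.
In the second order case there are no other invariant relations of quantized
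Weyl type.
\end{abstract}

\section{Introduction}

Integrable lattice equations are natural candidates for quantization, since
their fields can be turned into operators without meeting the divergences of
the continuous theory. One has, however, to find commutation relations and an
ordering of the nonlinear terms that are consistent for all the equations of a
hierarchy at once. When the hierarchy has two Poisson brackets, one would like
to deform both.

Boiti, Bruschi, Pempinelli and Prinari \cite{BBPP} derived the evolution
equations associated with the operator $E^2+qE$ and proved that their
`inverse' class is local. They conjectured a double Hamiltonian structure and
suggested a non-abelian extension. At the classical level this class is now
well understood. In the variable $u=1/q$ it is the modified Volterra hierarchy,
whose Hamiltonian operators can be found in \cite{KMW}. Compatible brackets for
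higher order operators are given in \cite{CM}, and non-abelian lattices of this
kind are studied in \cite{Adler,CW}.

For the quantum case, Mikhailov \cite{Mik} proposed to write the equations on a
free algebra and to look for the commutation relations that they preserve.
Carpentier, Mikhailov and Wang quantized in this way the quadratic bracket of
the whole Volterra hierarchy and found its Hamiltonians \cite{CMW1,CMW2,WCM}.
They also treated the Bogoyavlensky and modified Volterra lattices, with
relations quadratic in $u$ \cite{CMW3}. They obtained deformations of two
brackets for the Volterra chain of period three \cite{CMW1} and for the Toda
and some other lattices \cite{CMW3}. To our knowledge no such result is
available for the infinite Volterra or modified Volterra hierarchy.

Here we obtain it for the inverse class of an operator of any order $m\ge2$.
Let $D_1,D_2,\dots$ be the flows of the class on the free algebra. We prove the
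following.
\begin{enumerate}
\item For all $\omega\neq0$ and $\eta$, every $D_N$ and the B\"acklund
transformation preserve the relations (\ref{R}). For $m=2$ these are
\begin{equation}
q_iq_j-\omega^{(-1)^{j-i+1}}q_jq_i=\eta\,\delta_{j,i+1},\qquad i<j,
\label{R2}
\end{equation}
and no other relations $q_iq_j-\omega_{ij}q_jq_i=\eta_{ij}$ with a basis of
ordered monomials are preserved by the class.
\item There are commuting conserved Hamiltonians $H_N$, with explicit local
densities that are formal series in $1-\omega$ and $\eta$, such that for every
local observable $x$
\begin{equation}
[x,H_N]=\frac{\log\omega}{\omega-1}\,
\bigl(\eta D_{N+1}+(1-\omega)D_N\bigr)x,\qquad N\ge1.\label{Lenard}
\end{equation}
\end{enumerate}

The algebra (\ref{R2}) itself is known: after a rescaling, for $\omega\ne1$ and
$\eta\ne0$, it is the linear connected quantized Weyl algebra of Fish and
Jordan \cite{FJ}. Our method is to split the B\"acklund transformation into
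elementary steps of the type introduced by Noumi and Yamada \cite{NY}. The idea
of quantizing such a step as the conjugation by a power of a generator is due
to Kuroki \cite{Kur}. A discrete time evolution given by an ordered product of
local factors was used by Volkov for the quantum lattice KdV equation
\cite{Vol}.

\section{The spectral problem}

We study the equation $L\psi=\lambda\psi$ with
\begin{equation}
L=E^m+q^{(m-1)}(n)E^{m-1}+\dots+q^{(1)}(n)E,\qquad m\ge2,
\end{equation}
where $n\in\mathbb Z$ and $E\phi(n)=\phi(n+1)$. An operator
$\sum a^{(k)}(n)E^k$ is identified with the matrix whose $(n,n+k)$ entry is
$a^{(k)}(n)$. The entries of $L$ are denoted by $x_{ij}$, so that
$x_{i,i+m}=1$, and $x_{ij}=0$ for $j\le i$ and for $j>i+m$. We put
\begin{equation}
q_n=x_{n,n+1},\qquad u_n=q_n^{-1}.
\end{equation}
The $x_{ij}$ with $0<j-i<m$ are called generators. Let $\mathcal A$ be the free
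complex algebra on them, with the inverses $u_n$ adjoined. Each element of
$\mathcal A$ is local, that is, it involves only the indices of a finite
interval.

A congruence between indices is understood modulo $m$, and $\chi(P)$ is $1$ if
$P$ is true and $0$ otherwise. We shall use the derivations
\begin{equation}
\Gamma_px_{ij}=\bigl(\chi(i\equiv p)-\chi(j\equiv p)\bigr)x_{ij}.
\end{equation}
The sum of $m$ consecutive $\Gamma_p$ is zero. An element annihilated by all of
them is called \emph{neutral}. Finally, we assign the \emph{weight} $m-j+i$ to
$x_{ij}$, and the weight $m$ to $\lambda$ and to $\eta$.

\section{The `inverse' class}

This section and the next adapt standard Lax constructions to $\mathcal A$.
Since $q_n$ is invertible, $L$ is invertible in the ring $\mathcal A((E))$ of
Laurent series in $E$. Let the subscripts $-$ and $+$ select the negative and
the non-negative powers of $E$, and put $M^{(N)}=(L^{-N})_-$. The identity
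$[L,M^{(N)}]=-[L,(L^{-N})_+]$ shows that this commutator contains only
$E,\dots,E^{m-1}$. Therefore
\begin{equation}
D_NL=[L,M^{(N)}],\qquad N=1,2,\dots
\end{equation}
defines a derivation $D_N$ of $\mathcal A$ commuting with the shift, that is, a
local evolution equation. The first one is
\begin{equation}
D_1x_{ij}=x_{i,j+1}u_j-u_{i-1}x_{i-1,j}.
\end{equation}
From $D_NM^{(K)}=[L^{-K},M^{(N)}]_-$ we get
\begin{equation*}
D_NM^{(K)}-D_KM^{(N)}+[M^{(N)},M^{(K)}]=[L^{-K},L^{-N}]_-=0,
\end{equation*}
and hence $[D_N,D_K]=0$.

For $m=2$ we have $(L-\lambda)^{-1}=E^{-1}(q+E-\lambda E^{-1})^{-1}$. Expanding
in a geometric series we find
\begin{equation}
D_Nq_n=g^{(N)}_{n+1}-g^{(N)}_{n-1},\qquad
g^{(N)}_n=(-1)^{N-1}\sum u_{n_0}u_{n_1}\cdots u_{n_{2N-2}},\label{walks}
\end{equation}
where the sum is over the walks with steps $\pm1$ and $n_0=n_{2N-2}=n$. The
first three cases are
\begin{align*}
g^{(1)}_0&=u_0,\qquad\qquad g^{(2)}_0=-u_0(u_1+u_{-1})u_0,\\
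g^{(3)}_0&=u_0\bigl((u_1+u_{-1})u_0(u_1+u_{-1})+u_1u_2u_1
+u_{-1}u_{-2}u_{-1}\bigr)u_0 .
\end{align*}
For commuting variables (\ref{walks}) is the inverse class of \cite{BBPP}.

\section{Darboux and B\"acklund transformations}

Let us look for a factorization
\begin{equation}
L-\lambda=UG,\qquad G=1-\lambda E^{-1}w^{-1},\label{fact}
\end{equation}
where $U$ has the same form as $L$ and $w_n=U_{n,n+1}$. It is equivalent to
\begin{equation}
U_{ij}=x_{ij}+\lambda U_{i,j+1}w_j^{-1},\qquad i<j,\label{U}
\end{equation}
which determines the $U_{ij}\in\mathcal A[[\lambda]]$ order by order. The
Darboux transformation $\widetilde\psi=G\psi$ leads to the operator
$\widetilde L=GLG^{-1}=GU+\lambda$. It has again the form of $L$, with entries
\begin{equation}
\widetilde x_{ij}=U_{ij}-\lambda w_{i-1}^{-1}U_{i-1,j},\qquad i<j.\label{BT}
\end{equation}
For $m=2$ we have $q_n=w_n-\lambda w_{n+1}^{-1}$ and
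$\widetilde q_n=w_n-\lambda w_{n-1}^{-1}$, a non-abelian form of Hirota's
discrete KdV equation. We denote by $\mathcal B$ the automorphism of
$\mathcal A[[\lambda]]$ that fixes $\lambda$ and sends $x_{ij}$ to
$\widetilde x_{ij}$. It commutes with the $\Gamma_p$ and preserves the weight.

Let a prime denote $\partial_\lambda$. Differentiating (\ref{fact}) we get, in
$\mathcal A((E))[[\lambda]]$,
\begin{equation*}
U^{-1}U'+G'G^{-1}=-U^{-1}G^{-1}=-(\widetilde L-\lambda)^{-1}.
\end{equation*}
The first term on the left contains only non-negative powers of $E$, and the
second only negative powers. Consequently
\begin{equation*}
\widetilde L'=[G'G^{-1},\widetilde L]
=\sum_{N\ge1}\lambda^{N-1}[\widetilde L,(\widetilde L^{-N})_-].
\end{equation*}
This says that $\mathcal B'=\mathcal B\,D(\lambda)$, where
$D(\lambda)=\sum\lambda^{N-1}D_N$. Since the flows commute, we obtain the usual
Miwa shift formula
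\begin{equation}
\mathcal B=\exp\sum_{N\ge1}\frac{\lambda^N}{N}D_N,\qquad
\widetilde x_{ij}'=D(\lambda)\widetilde x_{ij}.\label{Miwa}
\end{equation}
In particular $D_N$ commutes with the $\Gamma_p$ and lowers the weight by $mN$.

\section{Quantum hierarchy}\label{quantum}

Let $h(d)=\lceil d/m\rceil$ and
\begin{equation}
e(ij,kl)=h(k-i)-h(l-i)-h(k-j)+h(l-j).
\end{equation}
On any two generators with $(i,j)<(k,l)$ in the lexicographic order we impose
\begin{equation}
x_{ij}x_{kl}-\omega^{e(ij,kl)}x_{kl}x_{ij}
=\chi(i<k\le j<l)\bigl((1-\omega)x_{kj}+\eta\,\delta_{kj}\bigr)x_{il}.
\label{R}
\end{equation}
Here $\omega$ and $\eta$ are complex numbers or central variables, and $\omega$
is invertible. The relations are shift invariant, are homogeneous for the
weight and for the $\Gamma_p$, and reduce to (\ref{R2}) for $m=2$.

Let $\mathcal I$ be the ideal of $\mathcal A$ generated by (\ref{R}), and let
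$\mathcal Q=\mathcal A/\mathcal I$. In Appendix A we show that the polynomial
algebra defined by (\ref{R}) has the ordered monomials as a basis and is
embedded in $\mathcal Q$.

In order to prove that $\mathcal I$ is invariant we enlarge the family of
matrices. Let $I=[a,b]$ be a finite interval of integers. An upper triangular
matrix $X=(x_{ij})_{i,j\in I}$ over any algebra will be called
\emph{admissible} if its diagonal entries $d_j$ are central, $x_{i,i+m}=1$,
$x_{ij}=0$ for $j>i+m$, and (\ref{R}) holds with $x_{jj}=d_j$. The diagonal
enters (\ref{R}) only through
\begin{equation}
\kappa_j=\eta+(1-\omega)d_j,
\end{equation}
and $d_a$, $d_b$ do not enter at all.

Suppose that $f=x_{p,p+1}$ is invertible, and put $\mu=d_p-d_{p+1}$. We define
the matrix $S_pX$ by exchanging $d_p$ with $d_{p+1}$ and by replacing
\begin{equation}
\begin{aligned}
x_{p+1,j}&\ \to\ x_{p+1,j}+\mu f^{-1}x_{pj}, &\quad& j>p+1,\\
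x_{ip}&\ \to\ x_{ip}-\mu\,x_{i,p+1}f^{-1}, && i<p,
\end{aligned}\label{step}
\end{equation}
the other entries being unchanged. In Appendix B we prove that \emph{if $X$ is
admissible, so is $S_pX$.}

We now work in $\mathcal Q[[\lambda]]$. Let $X^{(b)}$ be the restriction of $L$
to $I$, with its last diagonal entry changed to $\lambda$. It is admissible,
and therefore so are
\begin{equation}
X^{(p)}=S_pX^{(p+1)},\qquad p=b-1,\dots,a.\label{chain}
\end{equation}
The only nonzero diagonal entry of $X^{(p)}$ is $d_p=\lambda$. At each step
$\mu=-\lambda$, and $f=q_p+O(\lambda)$ is invertible. We denote this element by
$\overline w_p$.

The entry $(i,j)$, $i<j$, is modified first by $S_j$, if $j<b$, and later by
$S_{i-1}$, if $i>a$. Let $\overline U_{ij}$ be its value between these two
operations. By (\ref{step}) we have $\overline w_j=\overline U_{j,j+1}$,
$\overline U_{ib}=x_{ib}$ and
\begin{align*}
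\overline U_{ij}&=x_{ij}+\lambda\overline U_{i,j+1}\overline w_j^{\,-1},
&& j<b,\\
x^{(a)}_{ij}&=\overline U_{ij}
-\lambda\overline w_{i-1}^{\,-1}\overline U_{i-1,j}, && i>a.
\end{align*}
These are the equations (\ref{U}) and (\ref{BT}), cut off at $b$. Descending
induction on $j$ gives
\begin{equation}
\overline U_{ij}=U_{ij}+O(\lambda^{b-j+1}),\qquad
x^{(a)}_{ij}=\widetilde x_{ij}+O(\lambda^{b-j+1})\quad(i>a).\label{approx}
\end{equation}
The entries of $X^{(a)}$ above the diagonal satisfy the original relations
(\ref{R}), because $d_a$ does not enter them. Since $I$ is arbitrary, the
$\widetilde x_{ij}$ satisfy (\ref{R}) as well. Hence each coefficient of the
series $\mathcal B$ maps $\mathcal I$ into itself, and so does each coefficient
of $\log\mathcal B$. By (\ref{Miwa}) we conclude that, \emph{for every $m\ge2$
and all $\omega\ne0$ and $\eta$,}
\begin{equation}
\mathcal B(\mathcal I)\subset\mathcal I[[\lambda]],\qquad
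D_N(\mathcal I)\subset\mathcal I,\quad N=1,2,\dots\label{stable}
\end{equation}
The whole inverse class is thus a family of commuting local flows on
$\mathcal Q$. The ordering is the one given by the Lax equation, and it does
not depend on $\omega$ or $\eta$.

\begin{remark}
For $m=2$ the relation between neighbours is
\begin{equation*}
u_nu_{n+1}-\omega u_{n+1}u_n=\eta\,u_nu_{n+1}^2u_n .
\end{equation*}
For $\eta\ne0$ it is quartic, and so lies outside the quadratic class examined
in \cite{CMW3}. For the Toda hierarchy the second parameter is obtained in
\cite{CMW3} by adding a constant to $L$, which only recombines the flows. That
argument is not available here, since the inverse class is attached to the
point $\lambda=0$.
\end{remark}

Let us show that for $m=2$ the family is complete. Consider relations
$q_iq_j-\omega_{ij}q_jq_i=\eta_{ij}$, $i<j$, with complex $\omega_{ij}\ne0$ and
$\eta_{ij}$, for which the ordered monomials are a basis. Filtering by the
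degree, as in Appendix A, we see that the algebra has a skew field of
fractions. In it, Laurent monomials with different exponents are linearly
independent, because their leading terms are. For $i<j$ we have
\begin{equation*}
u_iq_j=\omega_{ij}^{-1}(q_ju_i-\eta_{ij}u_i^2),\qquad
q_iu_j=\omega_{ij}^{-1}(u_jq_i-\eta_{ij}u_j^2).
\end{equation*}
Invariance under $D_1$ requires
\begin{multline*}
(u_{i+1}-u_{i-1})q_j-\omega_{ij}q_j(u_{i+1}-u_{i-1})\\
+q_i(u_{j+1}-u_{j-1})-\omega_{ij}(u_{j+1}-u_{j-1})q_i=0.
\end{multline*}
The coefficients of $q_ju_{i-1}$, $u_{j+1}q_i$ and $u_{j+1}^2$ give
$\omega_{i-1,j}=\omega_{i,j+1}=\omega_{ij}^{-1}$ and $\eta_{i,j+1}=0$. Hence
$\omega_{i,i+1}=\omega$ does not depend on $i$. For $j=i+2$ the coefficient of
$u_{i+1}^2$ then gives $\eta_{i,i+1}=\eta_{i+1,i+2}$. \emph{The relations are
therefore} (\ref{R2}).

\section{Hamiltonians and conservation laws}

In this section $\varepsilon=1-\omega$ and $\eta$ are formal variables, and
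$\widehat{\mathcal Q}$ is the completion of $\mathcal Q$ with respect to the
ideal $\mathfrak m=(\varepsilon,\eta)$. Each element is uniquely a power series
in $\varepsilon,\eta$ whose coefficients are finite combinations of ordered
monomials, with integer exponents for the $q_n$ (Appendix A). It is called
local if all its indices lie in one finite interval. We put
\begin{equation}
\ell=\log\omega,\qquad c=\frac{\ell}{\omega-1},\qquad
\kappa=\eta+\varepsilon\lambda,
\end{equation}
so that $c\varepsilon=-\ell$.

The automorphism $\Ad w_n:y\mapsto w_nyw_n^{-1}$ is the identity modulo
$\mathfrak m$. Thus $\xi_n=\log\Ad w_n$ is a well defined derivation of
$\widehat{\mathcal Q}[[\lambda]]$. We define the densities $\rho_n^{(N)}$ by
\begin{equation}
\rho_n=\sum_{N\ge1}N\lambda^{N-1}\rho^{(N)}_n
=\sum_{k\ge0}\frac{(1-\Ad w_n)^k}{k+1}\,\bigl(w_n'w_n^{-1}\bigr).\label{rho}
\end{equation}
The operator on the right is $\xi_n/(e^{\xi_n}-1)$. The formula for the
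derivative of an exponential reads
\begin{equation*}
\ad(w_n'w_n^{-1})=(e^{\xi_n})'e^{-\xi_n}
=\frac{e^{\ad\xi_n}-1}{\ad\xi_n}\,\xi_n'.
\end{equation*}
Since $[\xi_n,\ad y]=\ad(\xi_ny)$, it gives $\xi_n'=\ad\rho_n$, that is
\begin{equation}
\xi_n=\log\Ad q_n+\sum_{N\ge1}\lambda^N\ad\rho_n^{(N)}.\label{xi}
\end{equation}
In this sense $\rho_n^{(N)}$ is the coefficient of $\lambda^N$ in the operator
logarithm of $w_n$.

By (\ref{U}), $\rho_n^{(N)}$ is neutral, has weight $-mN$ and involves only the
indices $n,\dots,n+N+1$. For $j<k$ the right-hand side of (\ref{R}) vanishes.
Moreover $e(ij,kl)=\varphi(i)-\varphi(j)$ with $\varphi$ of period $m$, and
similarly as a function of $k,l$. Hence a neutral local element commutes with
every generator lying strictly to the right or to the left of its interval. It
follows that for
\begin{equation}
H_N=\sum_{n\in\mathbb Z}\rho_n^{(N)}
\end{equation}
and local $x$, the commutator $[x,H_N]$ is a finite sum.

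To compute it we return to the matrices (\ref{chain}). Put
$\overline\xi_p=\log\Ad\overline w_p$ and consider the derivations
\begin{equation}
\Lambda_p=c\kappa\,\partial_\lambda
+\sum_{k=p}^{b-1}\bigl(\overline\xi_k-\ell\,\Gamma_k\bigr),
\qquad a\le p\le b.
\end{equation}
Let $\tau_p$ be the indicator function of $\{p,p+m,p+2m,\dots\}$, and let
$\theta_p(i,j)=\tau_p(i)-\tau_p(j-m)$. We prove by descending induction on $p$
that
\begin{equation}
\Lambda_px^{(p)}_{ij}=-\ell\,\theta_p(i,j)\,x^{(p)}_{ij},\qquad
a\le i<j\le b.\label{ind}
\end{equation}

For $p=b$ both sides vanish. Assume (\ref{ind}) for $p+1$, and write
$y_{ij}=x^{(p+1)}_{ij}$ and $f=\overline w_p$. We apply formula (\ref{conj}) of
Appendix B to $X^{(p+1)}$, for which $\kappa_p=\eta$ and
$\kappa_{p+1}=\kappa$. Modulo any power of $\mathfrak m$ both its sides are
polynomials in $s$. Differentiating at $s=0$ we get
\begin{equation*}
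\overline\xi_py_{ij}=\ell\,\nu(i,j)y_{ij}
+c\kappa\,\delta_{i,p+1}f^{-1}y_{pj}-c\eta\,\delta_{jp}\,y_{i,p+1}f^{-1}.
\end{equation*}
From the definition (\ref{nu}) of $\nu$,
\begin{equation*}
\nu(i,j)-\chi(i\equiv p)+\chi(j\equiv p)=\theta_{p+1}(i,j)-\theta_p(i,j).
\end{equation*}
Since $\Gamma_p$ has the same eigenvalue on $y_{ij}$ as on $x_{ij}$, the
inductive hypothesis yields
\begin{equation*}
\Lambda_py_{ij}=-\ell\,\theta_p(i,j)y_{ij}
+c\kappa\,\delta_{i,p+1}f^{-1}y_{pj}-c\eta\,\delta_{jp}\,y_{i,p+1}f^{-1}.
\end{equation*}
This is (\ref{ind}) for the entries not changed by $S_p$. In particular
$\Lambda_pf^{-1}=\ell f^{-1}$. For the other entries we use
$\Lambda_p\lambda=c\kappa$, together with $\theta_p(p,j)-1=\theta_p(p+1,j)$
and, for $i<p$, $\theta_p(i,p)=\theta_p(i,p+1)=0$. We find
\begin{align*}
\Lambda_p\bigl(y_{p+1,j}-\lambda f^{-1}y_{pj}\bigr)
&=-\ell\,\theta_p(p+1,j)\bigl(y_{p+1,j}-\lambda f^{-1}y_{pj}\bigr),\\
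\Lambda_p\bigl(y_{ip}+\lambda y_{i,p+1}f^{-1}\bigr)
&=(-c\eta+c\kappa+\ell\lambda)\,y_{i,p+1}f^{-1}=0,
\end{align*}
which completes the induction.

For $p=a$ the right-hand side of (\ref{ind}) is $-\ell\,\Gamma_ax^{(a)}_{ij}$.
Choose $b-a\equiv1$, so that $\Gamma_{a+1}+\dots+\Gamma_{b-1}=0$. With
$\overline\xi=\overline\xi_a+\dots+\overline\xi_{b-1}$ we are left with
\begin{equation}
\bigl(c\kappa\,\partial_\lambda+\overline\xi\,\bigr)x^{(a)}_{ij}=0.
\end{equation}
Fix a generator $x$ and an integer $K>N$. By (\ref{approx}) and (\ref{Miwa}),
the $\lambda$-linear derivation $c\kappa D(\lambda)+\overline\xi$ annihilates
$\widetilde x_{ij}$ modulo $\lambda^K$ whenever $i>a$ and $j\le b-K$. As
$\mathcal B$ is invertible, $x$ can be expressed modulo $\lambda^K$ through
finitely many $\widetilde x_{ij}$ and $\widetilde q_n^{\,-1}$. Hence, for $I$
large enough,
\begin{equation}
-\overline\xi x=c\,(\eta+\varepsilon\lambda)D(\lambda)x+O(\lambda^K).
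\label{gen}
\end{equation}
Formula (\ref{xi}) holds also for $\overline\xi_p$, with densities built from
$\overline w_p$. At order $\lambda^N$ these differ from $\rho_p^{(N)}$ only for
$p\ge b-N$, where both commute with $x$. The coefficient of $\lambda^N$ in
(\ref{gen}) is therefore
\begin{equation*}
[x,H_N]=c\,(\eta D_{N+1}+\varepsilon D_N)x.
\end{equation*}
Both sides are derivations in $x$, so \emph{the recursion} (\ref{Lenard})
\emph{holds for every local $x$.}

We turn to the conservation laws. To first order,
$[\,\cdot\,,\cdot\,]=\eta\{\cdot,\cdot\}_1+\varepsilon\{\cdot,\cdot\}_2$
defines two compatible Poisson brackets on the commuting variables, and
\begin{equation}
\{x_{ij},x_{kl}\}_1=\delta_{jk}x_{il}-\delta_{li}x_{kj}.\label{lin}
\end{equation}
Let $K,N\ge1$ and $r=D_K\rho_0^{(N)}$. This element is local and neutral, and
all its monomials have negative weight. By (\ref{Lenard}) and the commutativity
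of the flows,
\begin{equation}
\sum_n[x,E^nr]=D_K[x,H_N]-[D_Kx,H_N]=0.\label{cas}
\end{equation}
Let us translate each monomial of $r$ so that its smallest index is $0$. This
changes $r$ by the difference of a neutral local element and its shift, and it
preserves (\ref{cas}). We claim that the result is zero.

If not, let $r^*$ be its nonzero coefficient of $\varepsilon^\alpha\eta^\beta$
with $(\alpha,\beta)$ lexicographically least, and put $F=\sum_nE^nr^*$. The
coefficient of $\varepsilon^\alpha\eta^{\beta+1}$ in (\ref{cas}) gives
$\{x,F\}_1=0$. By (\ref{lin}) this means that $[L,Y]_{ij}=0$ for $0<j-i<m$,
where $Y$ has the entries $Y_{lk}=\partial F/\partial x_{kl}$, $0<l-k<m$. The
monomials in $F$ are distinct and not constant, so $Y\ne0$. Let $y(n)E^{-k}$ be
the nonzero term of $Y$ with the least $k$. The coefficient of $E^{m-k}$ in
$[L,Y]$ is $y(n+m)-y(n)$, so the local function $y$ is a constant. This is
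impossible, because its weight is negative.

We have proved that \emph{there are local currents $J^{(K,N)}_n$ with}
\begin{equation}
D_K\rho_n^{(N)}=J^{(K,N)}_{n+1}-J^{(K,N)}_n,\qquad K,N\ge1.
\end{equation}
By (\ref{Lenard}), $[\rho_n^{(N)},H_K]$ is then also a total difference, that
is
\begin{equation}
[H_N,H_K]=0.
\end{equation}

None of these laws is trivial. For constant commuting fields $z=\lambda/w$
solves $L(z)=\lambda$, where $L(z)$ is the symbol of $L$. By Lagrange inversion
$-N\rho^{(N)}$ is then the constant term of $L(z)^{-N}$ at $z=0$. This term is
not identically zero, whereas a total difference vanishes on such fields.

\begin{remark}
The first order terms of (\ref{Lenard}) give the classical double Hamiltonian
structure $D_Nx=\{x,H_N\}_2$, $D_{N+1}x=\{x,H_N\}_1$. For $m=2$ and $i<j$ the
brackets are $\{q_i,q_j\}_1=\delta_{j,i+1}$ and
$\{q_i,q_j\}_2=(-1)^{j-i}q_iq_j$. On the variables $u_nu_{n+1}$ they induce,
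respectively, the cubic and the quadratic bracket of the Volterra lattice.
\end{remark}

\begin{remark}
Let $m=2$, $\omega=1$ and $z_n=q_nq_{n+1}$. Then $q_nz_nq_n^{-1}=z_n+\eta$, and
(\ref{rho}) gives
\begin{equation*}
\rho_n^{(1)}=\sum_{k\ge0}B_k(-\eta)^kz_n^{-k-1}
=z_n^{-1}+\frac\eta2z_n^{-2}+\frac{\eta^2}6z_n^{-3}+\dots,
\end{equation*}
where the $B_k$ are the Bernoulli numbers. This is the asymptotic series of
$\eta^{-1}$ times the trigamma function of $z_n/\eta$. The density thus
receives infinitely many corrections, while the flow $D_2$ that it generates
receives none.
\end{remark}

\section{Concluding remarks}

Some questions remain open. The invariance (\ref{stable}) holds for all
numerical values of the parameters, including roots of unity, but the
Hamiltonians have been constructed as formal series. The last remark suggests
that they can be summed in suitable representations. The completeness of the
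relations has been proved only for $m=2$ and within the stated form. Finally,
we have not considered the nonlocal `direct' class of \cite{BBPP}, which
corresponds to expansions at $\lambda=\infty$.

\appendix

\section{Appendix}

Fix a finite interval $I$ and numbers $\omega\ne0$, $\eta$, $d_j$. Let
$\mathcal P$ be the algebra with the generators $x_{ij}$, $i,j\in I$, and the
relations (\ref{R}), where $x_{jj}=d_j$. We show that the lexicographically
ordered monomials are a basis.

Give $x_{ij}$ the height $(j-i)(m-j+i)$. A nonzero right-hand side of (\ref{R})
is lower than the left-hand side by $2(k-i)(l-j)>0$. Hence the reordering of
words by means of (\ref{R}) terminates, and the ordered monomials span
$\mathcal P$.

For their independence we use the algebra of quantum matrices. It has the
generators $z_{ij}$, $i,j\in I$, and for $(i,j)<(k,l)$ the relations
\begin{equation}
z_{ij}z_{kl}-t^{\delta_{ik}+\delta_{jl}}z_{kl}z_{ij}
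=\chi(i<k,\ j<l)(t-t^{-1})z_{kj}z_{il}.\label{qm}
\end{equation}
Its ordered monomials are a basis for every $t\ne0$ \cite{BG}. We take
$t^2=\omega^{-1}$. If a word contains a letter outside the band
$0\le j-i\le m$, so does every word produced by reordering it. We may therefore
set these letters equal to zero, and the ordered monomials in the other letters
remain a basis.

The resulting algebra is graded by rows and by columns. We twist its product by
$y*y'=t^{\beta(y,y')}yy'$, where $\beta$ is the bilinear form on the degrees
given by
\begin{equation}
\beta(z_{ij},z_{kl})=-A(k-i)-A(l-j)+C(l-i).
\end{equation}
Here $A(d)=2h(d)-1$ and $C(d)=2h(d)-2$ for $d>0$, while $A(d)=0$ and
$C(d)=-2h(-d)$ for $d\le0$. The new product is associative and has the same
basis. We have
\begin{align*}
A(-d)-A(d)+\delta_{d0}&=1-2h(d), && d>-m,\\
C(d)&=-2h(-d), && d<m.
\end{align*}
Two letters of the band with $(i,j)<(k,l)$ satisfy $k-i\ge0$, $l-j>-m$,
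$l-i>0$ and $j-k<m$. Therefore
\begin{equation*}
\beta(z_{ij},z_{kl})-\beta(z_{kl},z_{ij})+\delta_{ik}+\delta_{jl}=-2e(ij,kl).
\end{equation*}
The right-hand side of (\ref{qm}) survives only for $i<k\le j<l\le i+m$. In
that case $\beta(z_{ij},z_{kl})=-2$ and $\beta(z_{kj},z_{il})=-1$, and
$t^{-1}(t-t^{-1})=1-\omega$. Thus
\begin{equation*}
z_{ij}*z_{kl}-\omega^{e(ij,kl)}z_{kl}*z_{ij}
=\chi(i<k\le j<l)(1-\omega)\,z_{kj}*z_{il}.
\end{equation*}
If $j-i$ or $l-k$ equals $0$ or $m$, both $e(ij,kl)$ and the right-hand side
vanish. So $z_{jj}$ and $z_{j,j+m}$ are central, and the algebra is free over
the polynomials in them. For $\omega\ne1$ we set $z_{j,j+m}=1$ and
$z_{jj}=d_j+\eta/(1-\omega)$. We obtain an algebra in which (\ref{R}) holds and
the ordered monomials are independent.

By the diamond lemma \cite{Ber}, the ordered monomials are a basis exactly when
the two ways of starting to reorder each decreasing word of three letters lead
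to the same result. This is a set of polynomial identities in $\omega^{\pm1}$,
$\eta$, $d_j$. They hold for $\omega\ne1$, hence identically. The basis
property follows for $\omega=1$, and over any commutative algebra of
parameters.

For numerical parameters, the graded algebra associated with the height
filtration has the relations $x_{ij}x_{kl}=\omega^{e(ij,kl)}x_{kl}x_{ij}$. It
is a Noetherian domain. Hence so is $\mathcal P$, which is thus embedded in a
skew field of fractions. Taking the union over $I$, we get the same embedding
on the infinite lattice. For $d_j=0$ it factors through $\mathcal Q$, so that
$\mathcal P\subset\mathcal Q$.

For formal $\varepsilon$ and $\eta$, the algebra
$\mathcal P/\mathfrak m^k\mathcal P$ is commutative modulo a nilpotent ideal
generated by central elements. Every $\ad y$ is therefore nilpotent, and the
products of the $q_n$ form an Ore set of regular elements. Ore localization is
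exact, and on each quotient
$\mathfrak m^i\mathcal P/\mathfrak m^{i+1}\mathcal P$ it is the commutative
localization. The ordered monomials with integer exponents for the $q_n$ are
thus a basis modulo $\mathfrak m^k$, for every $k$.

\section{Appendix}

Let $X$ be admissible, with $f=x_{p,p+1}$ invertible. Let $\sigma$ be the
indicator function of the set
$\{\dots,p-2m,p-m\}\cup\{p+1,p+1+m,\dots\}$, and put
\begin{equation}
\nu(i,j)=\sigma(i)-\sigma(j-m).\label{nu}
\end{equation}
Since $h(d)-h(d-1)=\chi(d\equiv1)$, the relations (\ref{R}) between $f$ and a
generator $x_{ij}$ read
\begin{align*}
fx_{ij}&=\omega^{\nu(i,j)}x_{ij}f+\delta_{i,p+1}\kappa_{p+1}x_{pj},
&& i>p,\\
x_{ij}f&=\omega^{-\nu(i,j)}fx_{ij}+\delta_{jp}\,\kappa_p\,x_{i,p+1},
&& j\le p,\\
fx_{ij}&=x_{ij}f, && i\le p<j.
\end{align*}
In the last case $\nu(i,j)=0$. Moreover $\nu(p+1,j)=1$ and $\nu(i,p)=-1$ on the
generators, and $f$ commutes with $x_{pj}$ and $x_{i,p+1}$. Put
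$(s)=1+\omega+\dots+\omega^{s-1}$. By iteration we get, for all $i<j$ and all
integers $s\ge0$,
\begin{multline}
f^sx_{ij}f^{-s}=\omega^{s\nu(i,j)}\Bigl(x_{ij}
+\delta_{i,p+1}\,\omega^{-s}(s)\,\kappa_{p+1}f^{-1}x_{pj}\\
-\delta_{jp}\,(s)\,\kappa_p\,x_{i,p+1}f^{-1}\Bigr).\label{conj}
\end{multline}

Suppose first that $\mu=(s)\kappa_p$ for some $s$. Then
$\kappa_{p+1}=\kappa_p-(1-\omega)\mu=\omega^s\kappa_p$, and comparison with
(\ref{step}) gives
\begin{equation}
(S_pX)_{ij}=\omega^{-s\nu(i,j)}f^sx_{ij}f^{-s},\qquad i<j.
\end{equation}
The conjugation preserves (\ref{R}). As for the rescaling, we have
$\nu(i,i+m)=0$ and $\nu(i,j)+\nu(k,l)=\nu(k,j)+\nu(i,l)$. Its only effect on
(\ref{R}) is thus to replace $\kappa_j$ by $\omega^{-s\nu(j,j)}\kappa_j$. Since
$\nu(j,j)=\delta_{j,p+1}-\delta_{jp}$, this exchanges $\kappa_p$ with
$\kappa_{p+1}$. So $S_pX$ is admissible in this case.

In general, consider the difference of the two sides of a relation (\ref{R})
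written for $S_pX$. Using the relations for $X$, we move all the factors
$f^{-1}$ to the right and order the rest. The difference becomes $Zf^{-k}$,
where $Z$ is a combination of ordered monomials. Its coefficients are
polynomials in $\omega^{\pm1}$, $\eta$ and the $d_j$, and they do not depend on
the algebra containing the entries of $X$.

Take this algebra to be the skew field of fractions of $\mathcal P$. By the
case already treated and by Appendix A, these polynomials vanish whenever
$d_{p+1}=d_p-(s)\kappa_p$. If $\omega$ is not a root of unity and
$\kappa_p\ne0$, this happens for infinitely many values of $d_{p+1}$, the other
parameters being fixed. The polynomials are therefore identically zero, and
$S_pX$ is always admissible.

\begin{thebibliography}{99}
\bibitem{BBPP} M. Boiti, M. Bruschi, F. Pempinelli and B. Prinari, A discrete
Schr\"odinger spectral problem and associated evolution equations, J. Phys. A
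\textbf{36} (2003) 139.
\bibitem{KMW} F. Khanizadeh, A. V. Mikhailov and J. P. Wang, Darboux
transformations and recursion operators for differential-difference equations,
arXiv:1305.0588.
\bibitem{CM} A. Calini and G. Mar\'{\i} Beffa, Integrable evolutions of twisted
polygons in centro-affine $\mathbb R^m$, arXiv:1909.13435.
\bibitem{Adler} V. E. Adler, Painlev\'e type reductions for the non-Abelian
Volterra lattices, J. Phys. A \textbf{54} (2021) 035204.
\bibitem{CW} M. Casati and J. P. Wang, Recursion and Hamiltonian operators for
integrable nonabelian difference equations, arXiv:1910.06807.
\bibitem{Mik} A. V. Mikhailov, Quantisation ideals of nonabelian integrable
systems, arXiv:2009.01838.
\bibitem{CMW1} S. Carpentier, A. V. Mikhailov and J. P. Wang, Quantisations of
the Volterra hierarchy, Lett. Math. Phys. \textbf{112} (2022) 94.
\bibitem{CMW2} S. Carpentier, A. V. Mikhailov and J. P. Wang, Hamiltonians for
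the quantised Volterra hierarchy, arXiv:2312.12077.
\bibitem{WCM} J. P. Wang, S. Carpentier and A. V. Mikhailov, Integrable
Volterra hierarchies over nonabelian algebras, arXiv:2607.17868.
\bibitem{CMW3} S. Carpentier, A. V. Mikhailov and J. P. Wang, Algebraic
quantisation approach to integrable differential-difference equations,
arXiv:2509.21775.
\bibitem{FJ} C. D. Fish and D. A. Jordan, Connected quantized Weyl algebras and
quantum cluster algebras, arXiv:1611.09721.
\bibitem{NY} M. Noumi and Y. Yamada, Birational Weyl group action arising from
a nilpotent Poisson algebra, in \emph{Physics and Combinatorics 1999}, World
Scientific, 2001.
\bibitem{Kur} G. Kuroki, Quantum groups and quantization of Weyl group
symmetries of Painlev\'e systems, arXiv:0808.2604.
\bibitem{Vol} A. Yu. Volkov, Quantum lattice KdV equation,
arXiv:hep-th/9509024.
\bibitem{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic
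Quantum Groups}, Birkh\"auser, 2002.
\bibitem{Ber} G. M. Bergman, The diamond lemma for ring theory, Adv. Math.
\textbf{29} (1978) 178.
\end{thebibliography}

\end{document}
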